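# Dynamic Core Decomposition in Planar Graphs: Polynomial Hardness and Sublinear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-core of a graph is its largest subgraph of minimum degree at least $k$. Couto and Fernandes showed that, under SETH, no dynamic algorithm for the $k$-core is polynomially faster than recomputation. They also proved that the problem has no planarizing gadget, and left open whether it is hard on planar graphs. We show that it is hard there, but strictly easier than in general. Under the Orthogonal Vectors conjecture, and hence under SETH, maintaining whether a fixed vertex is in the 3-core requires $n^{1/4-o(1)}$ time per operation, even on plane graphs of maximum degree 4 and with any polynomial preprocessing. On the positive side, we maintain the exact core values and the degeneracy of a fully dynamic planar graph, deterministically, in $\tilde O(n^{11/12})$ worst-case time per update. The lower bound also gives a conditional dichotomy: degeneracy can be maintained in subpolynomial time on a minor-closed class if and only if the class has bounded treewidth.

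**Keywords:** dynamic graphs, planar graphs, core decomposition, fine-grained complexity

## 1. Introduction

The $k$-core of a graph is what remains after *peeling*, that is, after repeatedly deleting a vertex of degree less than $k$. Cores are a standard way of finding cohesive parts of a network, and much work has gone into maintaining them under edge insertions and deletions.

Couto and Fernandes [7] explained why this work has produced no fast exact algorithm. For $k\ge3$, peeling simulates monotone circuits, so under the strong exponential time hypothesis (SETH) a dynamic algorithm needs $m^{1-o(1)}$ time per operation. Their hard graphs have bounded degree, so sparsity alone does not help.

Planar graphs are the natural next case. The circuits in the reduction have many crossing wires, and the same paper proves that no gadget removes the crossings. Its authors take this as a hint that an efficient dynamic algorithm, meaning a polylogarithmic one, might exist for planar graphs, and they leave the question open. To our knowledge, neither a polynomial lower bound nor an update time of $O(n^{1-\epsilon})$ was known.

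### 1.1. Our contributions

We prove both.

- Under the Orthogonal Vectors (OV) conjecture, planar $k$-core requires $n^{1/4-o(1)}$ amortized time per operation for each $k\in\{3,4,5\}$ (Theorem 5). These are all the relevant values: $k\le2$ takes polylogarithmic time [7], and the 6-core of a planar graph is empty.
- Exact core values and degeneracy of a fully dynamic planar graph can be maintained in $\tilde O(n^{11/12})$ worst-case update time (Theorem 17). The algorithm is deterministic, and insertions need not respect a fixed embedding.
- On a minor-closed class, degeneracy can be maintained in logarithmic amortized time if treewidth is bounded. Otherwise it requires polynomial time under the OV conjecture (Corollary 6).

### 1.2. Our techniques

The lower bound sends no signal across another. We show that planar peeling can simulate a growth process on the cells of a line arrangement. A half-plane advances past its boundary line when it touches a marked cell, much as a droplet gains a row in bootstrap percolation [4]. Each line encodes one vector by touching or avoiding certain cells. About $t$ updates mark cells for $t^2$ lines at once, and two more updates start a sweep through all $t$ lines of one direction. The arrangement has size $O(t^4)$, which gives the exponent $1/4$.

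The algorithm divides the graph into small pieces and simulates peeling inside each piece without visiting most of its vertices. The boundary of a piece can be deleted in exponentially many ways. However, a *connected* deleted set leaves behind components from a family of polynomial size, so the interactions between such sets can be tabulated. Finding the sets that interact then becomes a lower-envelope problem.

**Organization.** Section 2 gives definitions. Section 3 builds the reduction, and Section 4 derives the hardness results. Section 5 simulates peeling inside a piece, Section 6 assembles the dynamic algorithm, and Section 7 concludes.

### 1.3. Related work

**Dynamic core decomposition.** Approximate core values can be maintained in polylogarithmic time [9, 18]. Majewski and Pilipczuk [15] proved a near-linear SETH lower bound for approximating the degeneracy within $2-\epsilon$. Like [7], they use non-planar circuits. The parallel complexity of cores on restricted classes is studied in [8], and we do not address it.

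**Lower bounds in planar graphs.** Abboud and Dahlgaard [1] obtained polynomial lower bounds for dynamic planar distances by encoding a matrix in a grid. Abboud, Mozes and Weimann [2] gave a SETH bound for the weighted diameter. Those reductions carry information through a crossing in the length of a path, which peeling cannot do. Our treatment of preprocessing and of partially dynamic algorithms is the standard one of [3].

**Algorithms for dynamic planar graphs.** Dividing the graph into pieces is the standard approach to reachability and distances [5, 10, 13, 17]; see [12] for recent work on reachability. The closest precedent is the algorithm of Karczmarz and Smulewicz [11] for strongly connected components, which also escapes a SETH barrier through polynomial preprocessing of pieces. We use the same outer framework. The data structures for the pieces in these works describe paths, and do not apply to threshold cascades.

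## 2. Preliminaries

Graphs are simple and $n$ is the number of vertices. We write $[t]=\{1,\dots,t\}$, and $N(Y)$ is the set of vertices outside $Y$ with a neighbor in $Y$. A vertex set is *connected* if it induces a connected subgraph. The notation $\tilde O$ hides polylogarithmic factors.

**Core decomposition problems.** The *core value* of a vertex is the largest $k$ such that the vertex lies in the $k$-core. The *degeneracy* is the largest core value.

**Problem (Planar $k$-Core).** A planar graph with a distinguished vertex $s^*$ undergoes edge insertions and deletions that keep it planar. A query asks whether $s^*$ is in the $k$-core.

**Running times.** As in [7], time $\langle p,u,q\rangle$ means preprocessing time $p$, update time $u$ and query time $q$. An amortized bound may charge for as many extra operations as the graph has edges.

**The hypothesis.** The following conjecture is implied by SETH [19].

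**Conjecture 1 (OV).** For every $\epsilon>0$ there is a constant $C$ such that no algorithm decides in $O(N^{2-\epsilon})$ time whether two sets $A,B\subseteq\{0,1\}^d$ of size $N$, with $d=\lceil C\log N\rceil$, contain orthogonal vectors $\alpha\in A$ and $\beta\in B$.

## 3. Reduction from orthogonal vectors to planar core decomposition

### 3.1. Growth in an arrangement

A *curve* is the graph of a continuous piecewise linear function $\mathbb R\to\mathbb R$. It has *direction* $s\in\mathbb Z$ if all its slopes are within $1/10$ of $s$. Two curves of different directions cross exactly once.

An *arrangement* is a finite set of such curves, with at least two directions, in which curves of the same direction are disjoint and no three curves share a point. The crossings cut the curves into *edges*, and the curves cut the plane into open *cells*. Each crossing has a left, a right, a top and a bottom cell.

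Fix $M$ such that all crossings satisfy $|x|<M$. The unbounded cells are exactly those that meet one of the lines $x=\pm M$. A set $X$ of cells is *stable* if it obeys two rules.

- **(R1)** If two of the left, top and right cells of a crossing are in $X$, then so is the third.
- **(R2)** If a cell of $X$ meets one of the lines $x=\pm M$, then the next cell below it on that line, if any, is in $X$.

Stable sets are closed under intersection, so every set of cells has a smallest stable superset.

**Lemma 2 (Sweep).** *Let $\ell_1,\dots,\ell_t$ be all the curves of direction $s$, from bottom to top. Suppose that a stable set $X$ contains the cells directly below $\ell_1$ on $x=-M$ and on $x=M$. Suppose also that, for every $j$, it contains a cell that lies above $\ell_j$ and has an edge on $\ell_j$. Then $X$ contains every cell.*

*Proof.* Define a continuous height $\lambda$ on the plane. It equals $j$ on $\ell_j$, is linear on vertical segments between consecutive curves $\ell_j,\ell_{j+1}$, and has slope one on vertical rays below $\ell_1$ and above $\ell_t$. Every level set of $\lambda$ is a curve of direction $s$. Hence $\lambda$ is strictly monotone along each curve of another direction.

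The curves $\ell_j$ cut the plane into bands $0,\dots,t$, from bottom to top. We show by induction on $j$ that all cells of band $j$ are in $X$.

For $j=0$, rule (R2) puts all unbounded cells of the band in $X$.

For $j\ge1$, consider a crossing on $\ell_j$. The two cells above $\ell_j$ there are the top cell and one of the left and right cells. The other of the left and right cells is in $X$ by induction. By (R1), the two cells above $\ell_j$ are both in $X$ or both outside it. Walking along $\ell_j$ from the cell given by the hypothesis, we find that $X$ contains every cell of band $j$ whose closure meets $\ell_j$.

Suppose that some cells of band $j$ are missing from $X$, and let $z$ minimize $\lambda$ over their closures. The minimum exists for $j=0$ because the missing cells are bounded. For $j\ge1$, a part of a missing cell with $|x|>M$ is bounded below by a curve of another direction that stays above $\ell_j$. The height tends to infinity along that curve, so the minimum exists here too.

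The point $z$ is not on the lower boundary of the band, by the walk above. It is not on the upper boundary, since a missing cell has points of smaller height. Thus $\lambda$ is strictly monotone along every curve through $z$.

If $z$ lies on at most one curve, the closure of each cell at $z$ contains lower points, a contradiction. So $z$ is a crossing. The height decreases along two of the edges leaving $z$, one on each curve. These edges border three of the four cells, and those three are in $X$ by minimality. The missing fourth cell is not the bottom cell, which contains points vertically below $z$. This contradicts (R1). ∎

### 3.2. From arrangements to cores

**Proposition 3.** *From an arrangement of $L$ curves one can construct in polynomial time a plane graph $G$ of maximum degree 4 with $O(L^2)$ vertices, and a vertex $v_F$ and an edge $e_F$ for every cell $F$, with the following property. Let $Z$ be a set of cells, let $X$ be its smallest stable superset, and let $G_Z=G-\{e_F:F\in Z\}$. Then $v_F$ is in the 3-core of $G_Z$ if and only if $F\notin X$. If $X$ contains every cell, this 3-core is empty.*

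*Proof.* Write each instance of (R1) as the triple (left, top, right). Write each instance of (R2) as $(F,F,F')$, where $F'$ is the cell below $F$. A set is stable exactly when no triple has precisely two of its three entries in the set.

To attach a *stopper* to a vertex, take $K_4$ with one edge subdivided and join the subdivision vertex to it. This is the "arrow" of [7]. Its five vertices have degree 3.

Inside each cell $F$, draw a cycle with one vertex for each occurrence of $F$ in a triple, and three more vertices that each receive a stopper. Let $v_F$ and $e_F$ be any vertex and edge of this cycle. For each triple, create a *rule vertex*, join it to the three corresponding cycle vertices, and give it a stopper.

Place each rule vertex at its crossing or, for (R2), where the curve between the two cells meets $x=\pm M$. Ordering each cycle as the rule vertices appear around its cell gives a plane drawing. Rule vertices have degree 4 and all others have degree 3.

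Take the cycles of cells outside $X$, the rule vertices with at most one entry in $X$, and their stoppers. Since $X$ is stable and contains $Z$, every vertex of this subgraph of $G_Z$ has degree at least 3 in it. So it lies in the 3-core.

Conversely, a cycle vertex is in the 3-core only if its three edges are. Each cycle is therefore inside the core or disjoint from it. Let $X'$ be the set of cells whose cycles are disjoint from it, so that $Z\subseteq X'$. If a triple has two entries in $X'$, its rule vertex is outside the core, and so its third entry is in $X'$. Thus $X'$ is stable and contains $X$.

Finally, if no cycle meets the core, then neither does a rule vertex or a stopper. ∎

### 3.3. Encoding the vectors

**Lemma 4.** *Let $t\ge d$, and let $\beta_{s,j}\in\{0,1\}^d$ for $s,j\in[t]$. In polynomial time one can construct an arrangement of $O(t^2)$ curves, whose curves of direction $s\in[t]$ are $\ell_{s,1},\dots,\ell_{s,t}$ from bottom to top, and bounded cells $O_{c,i}$ for $c\in[d]$ and $i\in[(d+1)t]$, such that:*

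1. *the closures of the cells $O_{c,i}$ are pairwise disjoint;*
2. *if $\beta_{s,j}[c]=0$, then $\ell_{s,j}$ meets the closure of no $O_{c,i}$;*
3. *if $\beta_{s,j}[c]=1$, then $O_{c,sc+j}$ lies above $\ell_{s,j}$ and has an edge on it.*

*Proof.* Put $\delta=1/(100t)$ and $\eta=\delta/(10t^2)$. Let $\phi_{s,j}$ equal $(1-\beta_{s,j}[c])/20$ on $[c-\frac14,c+\frac14]$ for each $c\in[d]$. Extend it linearly between these intervals and by constants beyond them. Its slopes have absolute value at most $1/10$. Let $\ell_{s,j}$ be the graph of
$$f_{s,j}(x)=sx+j-\eta s^2+\phi_{s,j}(x).$$
Add the lines $y=i\pm\delta$ and $x+y=i\pm\delta$ for $i\in[(d+1)t+d]$.

Let $O_{c,i}$ be the cell containing the point $(c,i)$. The added lines confine it to the parallelogram
$$Q_{c,i}=\{(x,y): |y-i|\le\delta,\ |x+y-c-i|\le\delta\},$$
and none of them enters the interior of $Q_{c,i}$. The parallelograms are disjoint, which proves (1).

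On $Q_{c,i}$ we have $|x-c|\le2\delta$. For such $x$, the number $f_{s,j}(x)-(sc+j)$ lies in $[-\frac1{40},\frac1{40}]$ if $\beta_{s,j}[c]=1$, and in $[\frac1{40},\frac3{40}]$ otherwise. Hence $\ell_{s,j}$ meets $Q_{c,i}$ only if $\beta_{s,j}[c]=1$ and $sc+j=i$. This proves (2).

A curve satisfying these two conditions agrees on $Q_{c,i}$ with the line $y=i+s(x-c)-\eta s^2$, which passes below $(c,i)$. It contains the point $q=(c+2\eta s,\ i+\eta s^2)$, which is interior to $Q_{c,i}$. Any other curve $\ell_{s',j'}$ meeting $Q_{c,i}$ has $s'\ne s$, and passes $\eta(s-s')^2$ below $q$. So the segment from $(c,i)$ to $q$ meets the curves only at $q$, and $q$ lies only on $\ell_{s,j}$. This proves (3).

The argument uses only strict inequalities between the curves, so it survives small vertical translations. Translating the curves one at a time removes any triple points. ∎

## 4. Hardness results

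**Theorem 5.** *Let $k\in\{3,4,5\}$ and $\epsilon>0$. Unless the OV conjecture is false, Planar $k$-Core has no fully dynamic algorithm with amortized time*
$$\langle \mathrm{poly}(n),\ O(n^{1/4-\epsilon}),\ O(n^{1/4-\epsilon})\rangle,$$
*and no incremental or decremental algorithm with these worst-case times. The same holds for the query "is the $k$-core empty?". The graph may be restricted to subgraphs of a plane graph of bounded degree given in advance, with maximum degree 4 when $k=3$.*

*Proof.* First let $k=3$. Given $t^2$ vectors $\beta_{s,j}$, apply Lemma 4 and Proposition 3. Let $s^*=v_F$, where $F$ is the cell above all curves. For $\alpha\in\{0,1\}^d$ and $s\in[t]$, let $Z(\alpha,s)$ consist of

- all cells $O_{c,i}$ with $\alpha[c]=1$, which we call *marked*, and
- the two cells directly below $\ell_{s,1}$ on the lines $x=\pm M$.

Suppose that $\alpha$ is orthogonal to none of $\beta_{s,1},\dots,\beta_{s,t}$. By Lemma 4(3), each $\ell_{s,j}$ has a marked cell above it with an edge on it. By Lemma 2, the only stable superset of $Z(\alpha,s)$ is the set of all cells. The 3-core of $G_{Z(\alpha,s)}$ is then empty.

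Suppose instead that $\alpha$ is orthogonal to $\beta_{s,j}$. Let $X$ consist of the marked cells and all cells below $\ell_{s,j}$. It contains $Z(\alpha,s)$, and it obeys (R2) because marked cells are bounded. For (R1), consider the left, top and right cells of a crossing.

- If the crossing is below $\ell_{s,j}$, all three are in $X$.
- If it is above $\ell_{s,j}$, at most one is in $X$, by Lemma 4(1).
- If it is on $\ell_{s,j}$, exactly one is below the curve, and by Lemma 4(2) none is marked.

So $X$ is stable. It omits the cell above all curves, and hence $s^*$ is in the 3-core.

Either kind of query therefore tests $\alpha$ against $t$ vectors. Setting the marked cells takes $O(d^2t)$ updates, and changing $s$ takes at most four. Thus $O(d^2t)$ operations test $\alpha$ against all $t^2$ vectors, in a graph with $O(t^4)$ vertices.

Now take an OV instance $A,B$, and assume without loss of generality that $\epsilon<1/4$. Let $a\ge8$ be a constant such that building and preprocessing the graph takes $O(t^a)$ time. This also covers the extra operations allowed by amortization. Put $t=\lceil N^{1/(2a)}\rceil$, which is at least $d$ for large $N$. Cover $B$ by $O(N/t^2)$ groups of $t^2$ vectors, and test every $\alpha\in A$ against every group. The total time is
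$$O\!\left(\frac N{t^2}\left(t^a+Nd^2t\cdot t^{1-4\epsilon}\right)\right)=O\!\left(N^{3/2}+d^2N^{2-2\epsilon/a}\right).$$
Since $a$ does not depend on the constant $C$, this contradicts Conjecture 1.

For a decremental algorithm, we undo deletions by rolling back its memory. For an incremental one, we start with all switchable edges absent. For each $\alpha$ we insert the edges of the unmarked cells $O_{c,i}$. We then visit the directions recursively: insert the edges belonging to one half of the directions, recurse on the other half, roll back, and exchange the halves. This takes $O(t\log t)$ further insertions per $\alpha$, which does not affect the conclusion.

For $k=4$, give every vertex $v$ its own octahedron with one edge $xy$ removed, and a new vertex adjacent to $v$, $x$, $y$ and one common neighbor of $x$ and $y$. For $k=5$, give $v$ an icosahedron with one edge $xy$ removed, and join $x$ and $y$ to $v$. Each attachment preserves planarity and gives $v$ exactly $k-3$ new neighbors. It lies in the $k$-core if $v$ does, and is peeled completely otherwise. So the new $k$-core is the old 3-core together with its attachments. ∎

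**Corollary 6.** *Assume the OV conjecture, and let $\mathcal C$ be a minor-closed class. If $\mathcal C$ has bounded treewidth, the degeneracy of a dynamic graph in $\mathcal C$ can be maintained in $O(\log n)$ amortized update time. Otherwise, for every $\epsilon>0$, it cannot be maintained in $O(n^{1/4-\epsilon})$ amortized update time after polynomial preprocessing.*

*Proof.* Korhonen [14, Corollary 1.2] maintains any fixed monadic second-order property of a graph of bounded treewidth in $O(\log n)$ amortized update time. Having a non-empty $k$-core is such a property, and the degeneracy is at most the treewidth. A minor-closed class of unbounded treewidth contains all planar graphs [16], so Theorem 5 applies to it. ∎

## 5. Peeling inside a patch

A *patch* is a graph $P$ drawn on the sphere with $h\in\{1,2\}$ disjoint cycles, its *rims*, each of which bounds a face. The rim vertices are *ports* and have threshold $\theta=\infty$. Every other vertex $v$ has an integer threshold $\theta(v)\ge1$.

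A vertex set $X$ is *closed* if every $v\notin X$ has fewer than $\theta(v)$ neighbors in $X$. The smallest closed superset $\operatorname{cl}(S)$ of a set $S$ is obtained by repeatedly adding a vertex that violates this condition. It contains no ports beyond those of $S$, and it is connected if $S$ is. In our application, $\operatorname{cl}(S)$ is the set that gets peeled once the ports in $S$ are deleted.

**Problem (Activation).** Ports are added online, one at a time, to an initially empty set $S$. After each addition, report each port outside $S$ whose number of non-port neighbors in $\operatorname{cl}(S)$ has changed, along with the new number.

**Proposition 7.** *A patch with $N$ vertices, $b$ ports and $h$ rims can be preprocessed in $\tilde O(b^{4h}N)$ time so that each run of Activation takes $\tilde O(b^h)$ total time.*

This section proves Proposition 7. We often use the *crossing property*: if $p_1,p_2,p_3,p_4$ are distinct ports in cyclic order on a rim, then every $p_1$–$p_3$ path meets every $p_2$–$p_4$ path. We also need the following observation.

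**Lemma 8.** *If $X$ is closed, every component of $P[\operatorname{cl}(S)\setminus X]$ contains a vertex of $S$.*

*Proof.* Suppose that a component does not, and let $v$ be its first vertex to be added to the closure. Then $v$ has at least $\theta(v)$ earlier neighbors. They lie outside the component, and hence in $X$. This contradicts that $X$ is closed. ∎

### 5.1. Clusters and their sides

A *cluster* is a connected set that is the closure of a non-empty set of ports. A *gap* of a cluster $K$ is a maximal run of consecutive ports outside $K$ on a rim, possibly the whole rim. A *side* of $K$ is a component of $P-K$ that contains a port.

**Lemma 9.** *The ports of a side $Y$ of $K$ form at most one gap on each rim. If $S$ is the set of all other ports, then $Y$ is a component of $P-\operatorname{cl}(S)$. In particular, a side is determined by its ports.*

*Proof.* Each gap is connected, so it lies in one side. Two gaps on the same rim are separated by two ports of $K$. By the crossing property, they lie in different sides.

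Since $K$ is closed and $N(Y)\subseteq K$, the complement of $Y$ is closed. So $\operatorname{cl}(S)$ avoids $Y$. It also contains $K$, and hence $N(Y)$. ∎

For each of the $O(b^{2h})$ choices $\sigma$ of at most one interval per rim, we delete the closure of the other ports. We store the union $Y(\sigma)$ of the remaining components that meet $\sigma$. Every side of every cluster occurs in this table.

Two gaps $g,g'$ of $K$ on different rims lie in the same side exactly when $Y(g\cup g')$ is connected. One direction is Lemma 9, and the other holds because $Y(g\cup g')$ avoids $K$.

Two clusters *touch* if their distance is exactly 2. Their common neighbors are then their *contacts*. A contact $v$ *fires* if it has at least $\theta(v)$ neighbors in the union of the two clusters.

**Lemma 10.** *Let $K,H$ be clusters with no common port. Let $Y$ be a side of $K$ containing a port of $H$, and $Y'$ a side of $H$ containing a port of $K$. From $Y$ and $Y'$ alone, one can decide in $O(N)$ time whether the distance between $K$ and $H$ is at most 1, exactly 2, or larger. If it is 2, one can also find at most five* key *contacts, and their numbers of neighbors in $K$ and in $H$, such that:*

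1. *if some contact fires, then some key contact fires;*
2. *a contact is key whenever it is adjacent to a third cluster at distance at least 2 from both $K$ and $H$.*

*Proof.* If $K$ and $H$ are disjoint, then $N(Y)\subseteq K\subseteq Y'$ and $N(Y')\subseteq H\subseteq Y$. If they intersect, a path in $H$ from its port in $Y$ to $K$ contains a vertex of $N(Y)$, and this vertex is not in $Y'$. So disjointness is equivalent to $N(Y)\subseteq Y'$.

Disjoint clusters are adjacent exactly when an edge joins $N(Y)$ to $N(Y')$. If they are not adjacent, their contacts are the vertices of $Y\cap Y'$ that have both a neighbor outside $Y$ and a neighbor outside $Y'$. These are precisely their neighbors in $K$ and in $H$, respectively.

Delete the contacts from $P[Y\cap Y']$. Call a contact *exposed* to a rim if it is adjacent to a remaining component that contains a port of that rim. At most two contacts are exposed to each rim. Indeed, these components can be joined through a new vertex in the face of the rim. The resulting connected set, together with $K$, $H$ and three exposed contacts, would give a $K_{3,3}$ minor in a planar graph.

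The key contacts are the exposed ones, and one firing contact if there is any. A third cluster as in (2) lies in $Y\cap Y'$, contains a port, and contains no contact. So every contact adjacent to it is exposed. ∎

We tabulate these answers for all pairs $Y(\sigma),Y(\sigma')$, in $O(b^{4h}N)$ time.

### 5.2. Maintaining the clusters

Before preprocessing, subdivide every rim edge with three new ports. Each run begins by activating the new ports that are adjacent to original ones. The middle ports are never activated. An inactive original port is then always adjacent to two singleton clusters.

We maintain a set of clusters whose ports partition $S$. A cluster is stored as the sorted list of its ports. We also keep the following data in balanced search trees, so a run needs no initialization of size $N$.

- Each cluster $K$ has *records* $\operatorname{rec}_K(v)\le|N(v)\cap K|$, which are zero by default. A record is *exact* if equality holds.
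- Each vertex $v$ has the total $\operatorname{rec}(v)=\sum_K\operatorname{rec}_K(v)$, and a sorted list $L(v)$ of ports. Every cluster with a positive record for $v$ has a port in $L(v)$. Every cluster with a port in $L(v)$ contains a neighbor of $v$.
- A queue receives $v$ the first time that $\operatorname{rec}(v)\ge\theta(v)$.

To *merge* two clusters, we move the ports and records of the one with fewer ports into the other, adding up records. The result represents the closure of their union. To *examine* a touching pair, we make its two records exact at each key contact $v$, and add a port of each cluster to $L(v)$.

The work is divided into *rounds*, each of which builds one cluster $K$. A round starts in one of two ways.

- A port $p$ is activated, and $K=\operatorname{cl}(\{p\})$.
- A vertex $v$ is taken from the queue, and $K$ is the merge of all clusters with a port in $L(v)$. Then $v\in K$, so $K$ is connected. If there is only one such cluster, it already contains $v$, and we discard $v$ without starting a round.

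The round continues with two steps.

1. While another cluster is within distance 1 of $K$, merge it with $K$.
2. Examine $(K,H)$ for clusters $H$ that touch $K$, as specified below.

After each activation we run rounds until the queue is empty. Every round adds a port or performs a merge, so there are at most $2b$ rounds.

Call a cluster *old* if it existed just before the current round. A port is *fresh* if it was activated or moved in this round, and a gap of $K$ is *fresh* if it is next to a fresh port. The ports of $K$ that are not fresh, if there are any, are exactly the ports of one old cluster, which we call $K^*$. A move at least doubles the size of a port's list. Hence each port is fresh in $O(\log b)$ rounds, and a run creates $O(b\log b)$ gaps.

Between rounds we keep three invariants.

- **(I1)** The clusters are pairwise at distance at least 2.
- **(I2)** If a vertex is adjacent to three or more clusters, all its records are exact.
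- **(I3)** If two clusters have a firing contact, some vertex in the queue has a port of each of them in its list.

When the queue is empty, the union of the clusters is closed. A violating vertex cannot be adjacent to just one cluster, since clusters are closed. It cannot be adjacent to exactly two, by (I3). If it were adjacent to three or more, (I2) would have put it in the queue, and it would now belong to a cluster. So the union equals $\operatorname{cl}(S)$.

By (I2), an inactive original port $p$ then has $\max(0,\operatorname{rec}(p)-2)$ non-port neighbors in $\operatorname{cl}(S)$. The required reports are therefore read off the changed records.

Step 2 may skip some clusters. Call a cluster $H$ that touches $K$ *safe* if each of their contacts $v$ satisfies one of the following:

- **(a)** $K^*$ exists and contains all neighbors of $v$ in $K$;
- **(b)** $v$ is adjacent to at least three old clusters, one of which is examined with $K$ in this round.

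**Lemma 11.** *If every cluster touching $K$ is examined or safe, the round preserves the invariants.*

*Proof.* Step 1 gives (I1). For (I2), only vertices adjacent to $K$ need attention. Let $v$ be adjacent to $K$, to $H$ and to a third cluster. We check the records of $K$ and $H$ at $v$.

If $H$ is examined, then $v$ is key by Lemma 10(2), and both records are exact. In case (a), $v$ was adjacent to three old clusters, so the records of $K^*$ and $H$ were exact, and $K$ inherits an exact record. In case (b), the record of $H$ was exact. The record of $K$ is exact because $v$ is key for the examined pair.

For (I3), note that when a vertex leaves the queue, it ends up in one cluster with all ports of its list. So the witness of an old pair remains in the queue unless that pair has been merged. This handles pairs not involving $K$, and firing contacts of type (a).

In the remaining cases, some firing contact has exact records for both $K$ and $H$. It has therefore entered the queue. It has not left, because it belongs to no cluster. ∎

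*Proof of Proposition 7 for two rims.* Whenever a gap is created, we test it against all gaps of the same cluster on the other rim. This identifies the sides in $\tilde O(b^2)$ total time. In Step 1 we scan all clusters after every merge, and in Step 2 we examine all touching clusters. This takes $O(b^2)$ table lookups and creates $O(b^2)$ records, each of which is moved $O(\log b)$ times. ∎

### 5.3. Searching along one rim

From now on there is one rim. An *arc* of a cluster $H$ is the complement on the rim of one of its gaps. For any interval $J$ of ports, $\operatorname{cl}(J)$ is a cluster. If $J$ is an arc of $H$, then by Lemma 9 the only side of $\operatorname{cl}(J)$ is also a side of $H$. In the tests of Lemma 10, we may therefore replace each cluster by the closure of the appropriate arc.

Fix $\tau\in\{1,2\}$. Two disjoint intervals are *near* if their closures are within distance $\tau$. Nearness is preserved when an interval grows.

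**Lemma 12.** *Let $J,J'$ be disjoint arcs of disjoint clusters $H,H'$. Number consecutively the ports that come after $J'$ and before $J$. There is a number $c^*$, depending only on $J,J'$ and $\tau$, such that every interval $I=[c,d]$ of these ports satisfies:*

- *if $c\le c^*$ and $I$ is near $J$, then $I$ is near $J'$;*
- *if $c>c^*$ and $I$ is near $J'$, then $I$ is near $J$.*

*Proof.* Let $I'=[c^*,d']$ be an interval that is near $J'$ but not $J$, with $c^*$ as large as possible. If there is none, put $c^*=-\infty$. The second statement follows.

Suppose that $I=[c,d]$, with $c\le c^*$, is near $J$ but not $J'$. Neither of $I,I'$ contains the other, so $c<c^*$ and $d<d'$. Thus $J$, $J'$, $I\setminus I'$, $I'\setminus I$ occur in this cyclic order.

Let $\pi$ be a path of length at most $\tau$ from $\operatorname{cl}(I)$ to $H$, and let $\pi'$ be such a path from $\operatorname{cl}(I')$ to $H'$. Consider the sets
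$$(\operatorname{cl}(I)\setminus\operatorname{cl}(I'))\cup\pi\cup H\qquad\text{and}\qquad(\operatorname{cl}(I')\setminus\operatorname{cl}(I))\cup\pi'\cup H'.$$

The distances from $\operatorname{cl}(I)$ to $H'$ and from $\operatorname{cl}(I')$ to $H$ both exceed $\tau$. So $\operatorname{cl}(I)$ avoids $\pi'\cup H'$, the path $\pi$ avoids $H'$, and the symmetric statements hold. If $\pi$ met $\pi'$, exchanging their tails would bound the sum of those two distances by $2\tau$. Hence the two sets are disjoint.

By Lemma 8, the first set contains a path from a port of $I\setminus I'$ to a port of $J$. The second contains a path from a port of $I'\setminus I$ to a port of $J'$. This contradicts the crossing property. ∎

Binary search on $d$ computes $c^*$ for all pairs of intervals in $\tilde O(b^5)$ time, which is within the preprocessing bound.

At the end of each round we store the arcs complementary to the fresh gaps, and we never delete an arc. So $O(b\log b)$ arcs are stored, including all arcs of the current clusters.

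**Lemma 13.** *An arc can be stored, and the following query answered, in polylogarithmic time. Given disjoint intervals $g$ and $I$ and a subinterval of $g$, find the first or last port of the subinterval at which a stored arc $J\subseteq g$ near $I$ begins.*

*Proof.* Number the ports twice around the rim. View each arc, in its at most two numberings, as a point (first port, last port) of a two-dimensional range tree. With binary search, the query reduces to polylogarithmically many questions of the form "does this node hold an arc near $I$?". The *span* of a node is the smallest interval containing both of its coordinate ranges. Queried nodes have their span inside $g$, so we keep only nodes whose span omits a port.

Clusters that exist between rounds, even at different times, are disjoint or nested. By the crossing property, two arcs in a node are therefore nested, or are disjoint arcs of disjoint clusters.

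Say that $J$ *dominates* $J'$ at $c$ if every interval outside the span that starts at $c$ and is near $J'$ is also near $J$. Of two nested arcs, the larger dominates everywhere. Of two disjoint arcs, Lemma 12 shows that one dominates up to a known port and the other after it.

We can thus use the folklore Li Chao tree for lower envelopes. Take a balanced search tree on the ports outside the span, allocated lazily, with at most one arc per position. An inserted arc starts at the root. When two arcs compete for position $c$, one of them dominates the other at $c$ and on one entire side of $c$. It stays, and the other arc is passed to the child on the opposite side, or dropped if there is no such child.

By induction, for every port $c$, each inserted arc is dominated at $c$ by an arc on the search path to $c$. It therefore suffices to test $I$ against the $O(\log b)$ arcs on the search path to its first port. ∎

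### 5.4. The algorithm for one rim

A gap of $K$ that is not fresh is also a gap of $K^*$, with the same side. The clusters in it are at distance at least 2 from $K$, and those touching $K$ are safe by (a). So only fresh gaps need work.

**Step 1.** Whenever a port is activated or moved, we put the gaps next to it on a worklist. For each listed interval $g$ that is still a gap, we apply Lemma 13 with $\tau=1$ and $I$ the complement of $g$. This finds, among the clusters in $g$ within distance 1 of $K$, the cluster $H$ whose first port is earliest. Outdated arcs do no harm, since each comes from a subset of a current cluster. If $H$ exists, we merge it with $K$.

This procedure requires the ports of each other cluster to lie in a single gap of $K$. That holds at the start of a round, because the ports of $K$ then lie in a connected set disjoint from the other clusters. A merge with $H$ could break it only if some cluster $H'$ had ports in $g$ on both sides of $H$. In that case the connected set $K\cup H$ meets $H'$, so $K$ meets $H'$. This contradicts the choice of $H$.

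Step 1 takes $\tilde O(b)$ time over the whole run.

**Step 2.** Fix a fresh gap $g$. By (I1) and the crossing property, the clusters in $g$ that touch $K$ occupy disjoint intervals of $g$, so they are linearly ordered. We examine the first one. After examining $H$, we form these candidates:

- (i) for each key contact $v$ of $K$ and $H$, the cluster that owns the last port of $L(v)$ in $g$;
- (ii) if $H$ touches $K^*$, the last cluster in $g$ that touches $K^*$.

All candidates touch $K$. If one of them comes after $H$, we jump to the latest candidate and examine it. Otherwise we examine the next cluster that touches $K$, if there is one. Each move takes polylogarithmic time, by Lemma 13 with $\tau=2$ and $I$ an arc of $K$ or $K^*$.

**Lemma 14.** *Every cluster skipped in Step 2 is safe.*

*Proof.* Suppose that a jump from $H$ to $H'$ skips $H''$, and let $v$ be a contact of $K$ and $H''$.

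In a jump of type (i), $H$ and $H'$ are adjacent to a contact $u$. By the crossing property, the connected sets $H\cup\{u\}\cup H'$ and $K\cup\{v\}\cup H''$ meet. Contacts belong to no cluster, so $v=u$. Then $v$ is adjacent to $H$, $H'$ and $H''$, and (b) holds.

In a jump of type (ii), $H$ and $H'$ touch $K^*$ at contacts $u$ and $u'$. These lie outside $K$ by (I1). If (a) fails, then $v$ has a neighbor in $K\setminus K^*$. By Lemma 8, a path in $K\setminus K^*$ joins this neighbor to a port of $K$. Extend the path through $v$ and $H''$ to a port of $H''$. By the crossing property, it meets the connected set
$$H\cup\{u\}\cup K^*\cup\{u'\}\cup H'.$$
This forces $v\in\{u,u'\}$. So $v$ is adjacent to $K^*$, to $H''$, and to one of the examined clusters $H,H'$, and (b) holds. ∎

**Lemma 15.** *A run performs $O(b\log b)$ examinations.*

*Proof.* By (ii), at most two examined clusters per fresh gap touch $K^*$. It remains to count the examinations of clusters that do not touch $K^*$, including all those in rounds where $K^*$ does not exist.

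In one round, a vertex $v$ is adjacent to at most two clusters examined with $K$. Indeed, suppose that there were three. They lie in one gap, and $v$ is a key contact of $K$ and the first. By (I2) before the round, $L(v)$ has a port of the third, so (i) would have skipped the second.

We assign to each activated port $p$ a connected set $D_p\ni p$. These sets are disjoint, and at the end of each round we extend the sets of the ports of $K$ so that they partition $K$. This is possible because $K$ is connected. For the final sets, define
$$A(v)=\{p: v\notin D_p\text{ and }v\text{ has a neighbor in }D_p\}.$$
Open an account for

- each pair $(p,p')$ such that $D_p$ and $D_{p'}$ are adjacent;
- each pair $(p,p')$ such that $A(v)=\{p,p'\}$ for some $v$;
- each pair $(p,v)$ such that $p\in A(v)$ and $|A(v)|\ge3$.

There are $O(b)$ accounts. For the first kind, contract the sets and use planarity. For the other two, we sample as in Clarkson and Shor [6]. Keep each $D_p$ independently with probability $1/2$, and contract the kept sets. They form a simple bipartite planar graph with the vertices outside the kept sets. By Euler's formula, these vertices have $O(b)$ distinct neighborhoods of size two, and those of degree at least three have $O(b)$ edges in total. An account of the second kind appears as such a neighborhood with probability at least $1/8$. An account of the third kind appears as such an edge with probability at least $1/16$. The bound follows by taking expectations.

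For an examination $(K,H)$ to be counted, choose a contact $v$ and one neighbor of $v$ in each of $K$ and $H$. These neighbors lie in sets $D_p$ and $D_{p'}$ with $p\in K$ and $p'\in H$. If $v\in D_p\cup D_{p'}$ or $|A(v)|=2$, charge $(p,p')$. Otherwise charge $(p,v)$.

An account is charged at most twice per round. After its first charge, the cluster of $p$ contains a neighbor of $v$, or is within distance 2 of the cluster of $p'$, according to the kind of account. A later charge with $p\in K^*$ would thus mean that $H$ touches $K^*$. So later charges occur only in the $O(\log b)$ rounds in which $p$ is fresh. ∎

Each examination creates $O(1)$ records and list entries. A record moves $O(\log b)$ times, and a list is scanned in full only when its vertex leaves the queue. The run therefore takes $\tilde O(b)$ time, and it is correct by Lemmas 11 and 14. This completes the proof of Proposition 7.

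## 6. Planar core algorithm

### 6.1. Cutting a piece into patches

Patches with two rims are more expensive, so we use them only where the rims are short.

**Lemma 16.** *Consider a plane graph with $O(w^3)$ vertices, and a set $\partial$ of $O(w^2)$ vertices lying on $O(1)$ faces. In $O(w^6)$ time one can find a set $T\supseteq\partial$ of $O(w^2)$ terminals, and a partition of the other vertices into $O(1)$ groups with no edges between groups, such that each group is the set of non-port vertices of a patch. The patch has either one rim and $O(w^2)$ ports, or two rims and $O(w)$ ports. Its edges are the rim edges, the edges inside the group, and, for each edge from the group to a terminal, one edge to a port that is a copy of that terminal.*

*Proof.* Place new vertices $z_1,z_2,\dots$ in the given faces, joined to the vertices of $\partial$ on them, and extend the graph to a simple triangulation. Run a breadth-first search from $z_1$. Let $R$ be the union of the tree paths from $z_1$ to the vertices $z_j$. It has $O(1)$ vertices on each level.

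A *territory* of level $i$ is a component of the subgraph induced by the levels at least $i$ that contains some $z_j$. Its *label* is the set of vertices $z_j$ that it contains. Any two territories are nested or disjoint. Those with a given label form a chain $C_0\supset C_1\supset\dots\supset C_m$ on consecutive levels, and there are $O(1)$ chains. The set $C_0\setminus C_m$ contains no $z_j$, and these sets are disjoint for different chains.

In each chain, put $\Gamma_i=N(C_i)$ for $i\ge1$. Then $\Gamma_i\subseteq C_{i-1}\setminus C_i$, and $\Gamma_i$ contains a vertex of $R$.

The set $\Gamma_i$ is connected. Indeed, $C_i$ is connected, and so is its complement, through the search tree. The edges between them thus form a cycle of the dual graph. Consecutive edges of this cycle share a triangle, so their ends in $\Gamma_i$ are equal or adjacent.

Call an index $i\ge1$ *thin* if $|\Gamma_i|\le w$. The sets $\Gamma_i$ are disjoint, so only $O(w^2)$ indices are not thin. If a chain has at least two thin indices, let $a<a'$ be the first and the last. We make $C_a\setminus(C_{a'}\cup\Gamma_{a'})$ a group, called an *annulus*. Its neighbors lie in $\Gamma_a\cup\Gamma_{a'}$. It neither contains nor is adjacent to any $z_j$, so it avoids $\partial$.

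Each vertex of $R$ lies in a territory of its own level, say $C_i$ in some chain. If $a\le i\le a'-2$, it lies in the annulus of that chain. Hence only $O(w^2)$ vertices of $R$ lie outside the annuli.

Let $T$ consist of these vertices, the set $\partial$, and the sets $\Gamma_a,\Gamma_{a'}$ of all annuli. The vertices outside $T$ and the annuli form the last group. That group avoids $R$, and all its neighbors are in $T$.

To make a rim from a tree disjoint from a group, walk around the tree and create a port at each visit to a terminal. The port receives the edges from the group that arrive in that corner. Join consecutive ports, adding dummy ports if there are fewer than three, and erase the tree. The resulting cycle bounds a face.

For an annulus we use spanning trees of $\Gamma_a$ and $\Gamma_{a'}$, which give $O(w)$ ports. For the last group we extend $R$ to a tree on $R\cup T$, using edges with both ends in $T$. Since $R$ has bounded degree, the degrees of the terminals in this tree sum to $O(w^2)$, which bounds the number of ports.

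Finally, we delete the edges added at the start, remove the vertices $z_j$ from $T$, and treat their copies as dummy ports. ∎

### 6.2. The dynamic algorithm

We use the following theorem on dynamic divisions [5, 13, 17], in the form stated in [11, Theorem 2.1].

> Let a planar graph $G$ undergo edge insertions and deletions that preserve planarity, and let $1\le r\le n$. One can maintain a supergraph of $G$, obtained by adding edges, as a union of $O(n/r)$ plane pieces of size $O(r)$. Each piece shares $O(\sqrt r)$ vertices with other pieces, and these lie on $O(1)$ of its faces. Each piece may carry a data structure that can be built from the piece in time $f(r)$. Initialization takes $O(n+\frac nr f(r))$ time, and an update takes $O(r+f(r))$ worst-case time.

**Theorem 17.** *There is a deterministic algorithm that answers exact core value queries in a fully dynamic planar graph in worst-case time*
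$$\langle\tilde O(n^{5/3}),\ \tilde O(n^{11/12}),\ O(n^{1/4})\rangle.$$
*It also reports the degeneracy after every update.*

*Proof.* Put $w=\lfloor n^{1/12}\rfloor$ and $r=w^3$. We treat each $k\in[5]$ separately.

Apply Lemma 16 to each piece, with $\partial$ its shared vertices, and discard the non-rim edges that are not edges of $G$. A non-terminal $v$ has all its edges in one patch. It can be peeled once $\deg_G(v)-k+1$ of its neighbors are gone. In each patch, we first delete all non-port vertices that can be peeled without deleting a port. For the remaining ones, let $\theta(v)\ge1$ be the number of further neighbors that $v$ must lose. We then preprocess the patch by Proposition 7.

With the piece we also store:

- the number of remaining non-terminal neighbors of each terminal;
- the edges of $G$ in the piece that join two terminals, of which there are $O(w^2)$ by planarity;
- whether the non-terminals of the piece induce a subgraph of $G$ with a non-empty $k$-core.

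A patch with one rim takes $\tilde O((w^2)^4w^3)$ time to preprocess, and a patch with two rims takes $\tilde O(w^8w^3)$. So $f(r)=\tilde O(w^{11})$. In both cases a run of Activation takes $\tilde O(w^2)$ time.

After each update, we start a new run in every patch and peel the terminals. We collect the edges between terminals, removing duplicates, and keep for each terminal the number of its remaining neighbors. When this number is less than $k$, we delete the terminal, decrement the counters of its terminal neighbors, and activate all its copies. The reports from the patches update the counters of the other terminals.

Every deletion, whether explicit or inside a patch, is a valid peeling step. When the process stops, every remaining vertex has at least $k$ remaining neighbors. So the remaining vertices form the $k$-core. The process takes $\tilde O(w^2)$ time per piece, and the update time is
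$$\tilde O\!\left(w^{11}+\frac n{w^3}\,w^2\right)=\tilde O(n^{11/12}).$$
Preprocessing takes $\tilde O(nw^8)=\tilde O(n^{5/3})$ time.

A query about a terminal is answered directly. For any other vertex, we delete from its piece the terminals that were peeled, and then peel the non-terminals of that piece. This takes $O(r)=O(n^{1/4})$ time.

Finally, the $k$-core is non-empty exactly when a terminal remains, or the non-terminals of some piece have a non-empty $k$-core of their own. This gives the degeneracy. ∎

## 7. Conclusion

Under SETH, dynamic core decomposition in planar graphs requires polynomial time per operation, yet it is polynomially easier than in general sparse graphs. Our two bounds do not match: the optimal exponent lies between $1/4$ and $11/12$. The upper bound is limited by the tables of Section 5, which we have not optimized. The lower bound is limited by the number of crossings in the arrangement. We also leave open whether every proper minor-closed class admits update time $O(n^{1-\epsilon})$ for some $\epsilon>0$.
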